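\documentclass[10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\title{Uniform bounds for torsion points on cohomology jump loci of open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Ybar{\overline{Y}}

\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\rank{rank}

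\begin{document}

\begin{abstract}
The first cohomology jump loci of a smooth complex quasi-projective variety are pulled back from orbifold curves, apart from finitely many torsion characters. We bound the order of these exceptional characters by an explicit function of the number of relations in a presentation of the fundamental group, independently of the length of the relations and of the variety. This follows from a superlinear Castelnuovo--de Franchis inequality for open varieties: on a sub-mixed Hodge structure of $H^1$ of large dimension $b$, the cup product has rank at least $\frac{1}{64}b\log b$, unless a subspace of codimension less than $\frac14\log b$ comes from a single curve. The main point is the part of weight two. We treat it by turning the Hodge index theorem for the divisor at infinity into a Poincar\'e inequality on a graph drawn on a sphere.
\end{abstract}

\maketitle

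\section{Introduction}
Let $X$ be a smooth connected complex quasi-projective variety and let $\Gamma$ be its fundamental group. We ask how much of the geometry of $X$ is controlled by the mere number of relations needed to present $\Gamma$.

\subsection{Jump loci}
A character $\chi:\Gamma\rightarrow\CC^*$ defines a local system $\CC_\chi$ of rank one. The first \emph{cohomology jump loci} are the algebraic sets
\begin{equation}
\Sigma^1_k(\Gamma):=\left\{\chi:\Gamma\rightarrow\CC^*\ \big|\ \dim H^1(X,\CC_\chi)\geq k\right\},\qquad k\geq 1,
\end{equation}
which depend only on $\Gamma$. Most of their points are explained by curves. By a \emph{pencil} we mean a non-constant morphism $f$ from $X$ to a smooth projective curve, not necessarily onto, whose general fiber $F$ is connected. The image of $\pi_1(F)$ is normal in $\Gamma$, and the quotient $\Gamma_f$ is the orbifold fundamental group of the curve $f(X)$. There is an inclusion $f^*\Sigma^1_k(\Gamma_f)\subset\Sigma^1_k(\Gamma)$. We call $\chi$ \emph{exceptional} if, for some $k$, it lies in $\Sigma^1_k(\Gamma)$ and in none of the $f^*\Sigma^1_k(\Gamma_f)$.

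Following the work of Green--Lazarsfeld \cite{GL}, Beauville \cite{Bea} described the first jump locus in the compact case and conjectured that its isolated points are torsion. This was proved by Simpson \cite{Sim}, and by Campana \cite{Cam} for K\"ahler manifolds. Open varieties were studied by Arapura \cite{Ara}. The final statement, due to Artal Bartolo--Cogolludo--Matei \cite{ACM}, is that \emph{the exceptional characters are finite in number and have finite order}. See Budur--Wang \cite{BW} for the torsion property in all degrees.

These theorems leave open how large the orders can be. Fox calculus gives equations for $\Sigma^1_k(\Gamma)$, hence a bound that depends on the length of the relations of $\Gamma$. It cannot give more, because a single long relation can have any cyclotomic polynomial as its Alexander polynomial. As far as we know, no bound independent of the lengths was available for quasi-projective groups. We prove one. Here $\phi$ is Euler's function and logarithms are natural.

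\begin{theorem}[{\S~\ref{section:application}}]
\label{theorem:torsion}
Assume that $\Gamma$ has a finite presentation with $r\geq 1$ relations. The order $N$ of any exceptional character satisfies
\begin{equation}
\label{equation:main-bound}
\phi(N)\log\phi(N)\leq 64\,rN .
\end{equation}
In particular $N\leq (2r)^{Cr}$ for an absolute constant $C$.
\end{theorem}

Pencils must be excluded: the triangle groups have three relations, and their jump loci have isolated points of arbitrarily large order. The dependence on $r$ is also necessary, as there are examples with $N=2r-3$. We do not know the true rate of growth, and we do not claim that ours is optimal.

\subsection{Hodge theory}
A character of order $N$ with non-zero $H^1$ produces, together with its Galois conjugates, a sub-mixed Hodge structure of dimension at least $\phi(N)$ in the $H^1$ of a cyclic cover. On that cover the cup product has rank at most $rN$. So one needs a lower bound for the rank of a cup product in the absence of pencils.

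The prototype is the theorem of Castelnuovo--de Franchis, extended to logarithmic forms by Arapura, Bauer and Catanese \cite{Ara,Bau,Cat}: two independent $1$-forms whose product vanishes come from a pencil. A dimension count in a Grassmannian then bounds the rank from below by a linear function of the number of forms. In the compact case such bounds were applied to presentations of K\"ahler groups in \cite[Chapter~3]{ABCKT}, and were refined by Causin--Pirola \cite{CP} and Lazarsfeld--Popa \cite{LP}. For surfaces all of these bounds are linear. This is of no use here, since an inequality $c\,\phi(N)\leq rN$ says nothing once $r\geq c$. We need a bound that grows faster than linearly.

\begin{theorem}[{\S~\ref{section:geometry}}]
\label{theorem:cup}
Let $Y$ be a smooth connected complex quasi-projective variety and let $H\subset H^1(Y,\QQ)$ be a sub-mixed Hodge structure of dimension $b\geq 1$. Let $R\geq 1$ be an upper bound for the rank of the cup product $\Lambda^2H\rightarrow H^2(Y,\QQ)$. If
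\begin{equation}
b\log b>64\,R,
\end{equation}
then there is a pencil on $Y$, with general fiber $F$, such that the restriction $H\rightarrow H^1(F,\QQ)$ has rank at most $16R/b$.
\end{theorem}

\subsection{Intersection matrices}
By Deligne \cite{Del}, $H$ has weights one and two. In weight one the classes are represented by holomorphic forms on a compactification and their conjugates, and one can work with $L^2$ norms. In weight two the forms have poles and these norms are infinite. What remains is their residues, which lie in the kernel of the intersection matrix of the divisor at infinity. The role of this matrix for jump loci was pointed out by Artal Bartolo \cite{Art}. We use only the following properties of it.

\begin{definition}
A real symmetric matrix $M=(m_{ij})_{i,j\in I}$ is \emph{hyperbolic} if:
\begin{itemize}
\item[(H1)] $m_{ij}\geq 0$ for $i\neq j$,
\item[(H2)] $M$ has at most one positive eigenvalue, counted with multiplicity,
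\item[(H3)] no non-zero vector of $\Ker(M)$ has all its entries $\geq 0$.
\end{itemize}
We fix an order on the finite set $I$. An \emph{edge} is a pair $i<j$ with $m_{ij}>0$. The \emph{Wronskian} of $a,b\in\RR^I$ is the family $[a,b]:=(a_ib_j-a_jb_i)$ indexed by the edges. A subspace of $\RR^I$ is \emph{isotropic} if the Wronskian of any two of its elements is zero.
\end{definition}

\begin{theorem}[{\S~\ref{section:proof-main}}]
\label{theorem:matrix}
Let $M$ be hyperbolic and let $T\subset\Ker(M)$ be a subspace of dimension $t$. Assume that every isotropic subspace of $T$ has dimension less than $t/2$. Then the Wronskians $[a,b]$, for $a,b\in T$, span a space of dimension at least $\frac{1}{16}\,t\log t$.
\end{theorem}

Up to sign, matrices satisfying (H1) and (H2) are the discrete Schr\"odinger operators of Colin de Verdi\`ere \cite{CdV}, without his transversality condition. Representing a graph in the dual of the kernel is a method of Lov\'asz--Schrijver \cite{LS}. The closest statement that we know is the theorem of Jiang--Tidor--Yao--Zhang--Zhao \cite{JTYZZ}, by which the second eigenvalue of a connected graph of bounded degree has sublinear multiplicity. It does not apply here, because we have no control on the degrees, on the entries of $M$, or even on the size of $I$.

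\subsection{Strategy}
The proof of Theorem~\ref{theorem:matrix} has to overcome this lack of control. There are three steps.
\begin{enumerate}
\item The graph changes when the compactification is blown up. In \S~\ref{section:formulas} we replace it by a union of arcs on the unit sphere of $T^*$, with a measure. There (H2) becomes a Poincar\'e inequality, for which the linear functions are extremal. A form of the same kind is used by Shenfeld--van Handel \cite{SvH} for mixed volumes of polytopes.

\item The sphere depends on a Euclidean structure. In \S~\ref{section:position} we choose it so that the measure has the same second moment in all directions. Obtaining such a position by minimizing at fixed determinant is a standard idea in convex geometry \cite{Bar,GM}. The hypothesis on isotropic subspaces is what makes the minimum exist.

\item In \S~\ref{section:proof-main} we show that in this position the Wronskian of two orthonormal linear functions has square norm $O(1/\log t)$. We apply the Poincar\'e inequality to truncations of their modulus. No level of truncation is known in advance to give a small error, but the errors have bounded sum over about $\log t$ scales.
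\end{enumerate}

\section{Formulas}
\label{section:formulas}
In this section $M$ is a hyperbolic matrix and $T$ is any subspace of $\Ker(M)$.

\subsection{The quadratic form}
Let $\mathcal{E}$ be the space of pairs $(z,\psi)$, where $z\in\RR^I$ and $\psi$ assigns to each edge a Lipschitz function $\psi_{ij}$ on $[0,1]$ that vanishes at $0$ and $1$. Put
\begin{equation}
Q(z,\psi):=\sum_{i,j}m_{ij}z_iz_j-\sum_{\text{edges}}m_{ij}\int_0^1\Big(\frac{d\psi_{ij}}{d\tau}\Big)^2d\tau .
\end{equation}
We also write $Q(-,-)$ for the associated bilinear form. Its radical is $\Ker(M)\oplus 0$.

By (H1) and (H2), $Q$ is not positive definite on any plane. So if $Q(e)>0$, then $Q\leq 0$ on $e^\perp$. This has two consequences. First,
\begin{equation}
\label{equation:reverse-CS}
Q(e')\leq Q(e,e')^2/Q(e)\quad\text{for all }e'\in\mathcal{E}.
\end{equation}
Second, by the Cauchy--Schwarz inequality on $e^\perp$, any $e'\in e^\perp$ with $Q(e')=0$ lies in the radical.

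\subsection{Homogeneous functions}
Let $v_i\in T^*$ be the linear form $a\mapsto a_i$. Since $T\subset\Ker(M)$ we have
\begin{equation}
\label{equation:balancing}
\sum_j m_{ij}v_j=0\quad\text{for all }i.
\end{equation}
An edge is \emph{proper} if $v_i\wedge v_j\neq 0$. Thus $T$ is isotropic if and only if no edge is proper.

A \emph{homogeneous function} is a Lipschitz function $\Phi:T^*\rightarrow\RR$ with $\Phi(\lambda v)=\lambda\Phi(v)$ for $\lambda\geq 0$. It defines an element of $\mathcal{E}$, again written $\Phi$, by
\begin{equation}
z_i:=\Phi(v_i),\qquad \psi_{ij}(\tau):=\Phi\big((1-\tau)v_i+\tau v_j\big)-(1-\tau)z_i-\tau z_j .
\end{equation}
We view $a\in T$ as a linear function on $T^*$. It gives the element $(a,0)$, which is in the radical. If $U\subset T$, a homogeneous function on $U^*$ and its pull-back to $T^*$ give the same element of $\mathcal{E}$.

\subsection{On the sphere}
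Let $P$ be a positive definite quadratic form on $T^*$. We write $|\cdot|$ and $\langle-,-\rangle$ for the resulting Euclidean structures on $T^*$, on $T$ and on their exterior squares. To a proper edge we attach the shortest arc of the unit sphere that joins $v_i/|v_i|$ to $v_j/|v_j|$. We parametrize it as $x(\vartheta)$ by arc length, and a prime denotes the derivative in $\vartheta$. Let $\mu_P$ be the measure on the disjoint union of these arcs given by
\begin{equation}
d\mu_P:=m_{ij}\,|v_i\wedge v_j|\,d\vartheta .
\end{equation}

\begin{lemma}
\label{lemma:sphere}
For homogeneous functions $\Phi_1,\Phi_2$ we have
\begin{equation}
Q(\Phi_1,\Phi_2)=\int(\Phi_1\Phi_2-\Phi_1'\Phi_2')\,d\mu_P .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\Phi_1=\Phi_2=\Phi$. If $v_i=0$, then $z_i=0$ and $\psi$ vanishes on all the edges containing $i$, so we can discard $i$. The scalar product of \eqref{equation:balancing} with $v_i$ expresses $m_{ii}$ in terms of the other entries, and gives
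\begin{equation}
\sum_{i,j}m_{ij}z_iz_j=\sum_{\text{edges}}m_{ij}B_{ij},\qquad
B_{ij}:=2z_iz_j-\langle v_i,v_j\rangle\Big(\frac{z_i^2}{|v_i|^2}+\frac{z_j^2}{|v_j|^2}\Big).
\end{equation}
We compute the difference $B_{ij}-\int_0^1(d\psi_{ij}/d\tau)^2d\tau$ for each edge.

If $v_j=\lambda v_i$ with $\lambda>0$, both terms are zero. If $v_j=-\lambda v_i$ with $\lambda>0$, then $\psi_{ij}$ is affine on each side of $\tau=1/(1+\lambda)$, where it takes the value $-(\lambda z_i+z_j)/(1+\lambda)$. Both terms are then equal to $(\lambda z_i+z_j)^2/\lambda$. So only the proper edges contribute.

For a proper edge put $A:=|v_i\wedge v_j|$. Let $\ell$ and $\ell_0$ be the linear forms on the plane spanned by $v_i,v_j$ with values $z_i,z_j$ and $1,1$ on these two vectors. Along the arc we have $\ell''=-\ell$ and $\ell_0''=-\ell_0$, the function $\ell_0$ is positive, and $\Psi:=\Phi-\ell$ vanishes at both ends. If the arc has length $\vartheta_0$, and $\ell$ has values $y_i=z_i/|v_i|$ and $y_j=z_j/|v_j|$ at its ends, then integration by parts gives
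\begin{equation}
A\int(\ell^2-\ell'^2)\,d\vartheta=A\,\frac{2y_iy_j-(y_i^2+y_j^2)\cos\vartheta_0}{\sin\vartheta_0}=B_{ij},
\qquad \int(\ell\Psi-\ell'\Psi')\,d\vartheta=0 .
\end{equation}
The point of the segment $[v_i,v_j]$ on the ray through $x$ is $x/\ell_0(x)$. Hence $\psi_{ij}=\Psi/\ell_0$ and $d\vartheta/d\tau=A\ell_0^2$. From the identity $\ell_0^2\,((\Psi/\ell_0)')^2=\Psi'^2-\Psi^2-(\Psi^2\ell_0'/\ell_0)'$ we get
\begin{equation}
\int_0^1\Big(\frac{d\psi_{ij}}{d\tau}\Big)^2d\tau=A\int(\Psi'^2-\Psi^2)\,d\vartheta .
\end{equation}
So the difference is $A\int(\Phi^2-\Phi'^2)\,d\vartheta$, as required.
\end{proof}

The homogeneous function $\sqrt P$ equals $1$ on the sphere, so $Q(\sqrt P)$ is the total mass $\mu_P(1)$. Every Lipschitz function on the sphere extends to a homogeneous function. Since $T$ is in the radical, and by \eqref{equation:reverse-CS} with $e=\sqrt P$, we obtain:

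\begin{corollary}
Assume that $T$ is not isotropic. For $a\in T$ and for any Lipschitz function $\Phi$ on the unit sphere,
\begin{align}
\int a'\Phi'\,d\mu_P&=\int a\Phi\,d\mu_P,\label{equation:eigenfunction}\\
\int(\Phi^2-\Phi'^2)\,d\mu_P&\leq\frac{1}{\mu_P(1)}\Big(\int\Phi\,d\mu_P\Big)^2.\label{equation:poincare}
\end{align}
\end{corollary}

\section{Choice of the Euclidean structure}
\label{section:position}
We begin with two elementary facts, each of which is used once in weight one and once in weight two.

\begin{lemma}
\label{lemma:compact}
Let $1\leq k<t/2$ and $A>0$. The set of sequences $p_1\geq\dots\geq p_t>0$ with $p_1\cdots p_t=1$ and $p_1p_{k+1}\leq A$ is compact.
\end{lemma}

\begin{proof}
We have $1\leq p_1^k\,p_{k+1}^{t-k}\leq A^k\,p_{k+1}^{t-2k}$. This bounds $p_{k+1}$ from below, hence $p_1$ from above, hence $p_t\geq p_1^{1-t}$ from below.
\end{proof}

\begin{lemma}
\label{lemma:rank}
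In a finite-dimensional Euclidean or Hermitian space, let $\rho=\int\xi\otimes\xi^*\,d\nu(\xi)$, where $\nu$ is a non-zero finite positive measure on unit vectors. If $\langle\rho\xi,\xi\rangle\leq\eta$ for $\nu$-almost all $\xi$, then $\rank(\rho)\geq\Tr(\rho)/\eta$.
\end{lemma}

\begin{proof}
We have $\Tr(\rho^2)=\int\langle\rho\xi,\xi\rangle\,d\nu\leq\eta\Tr(\rho)$, while $\Tr(\rho)^2\leq\rank(\rho)\Tr(\rho^2)$ by the Cauchy--Schwarz inequality.
\end{proof}

We return to a hyperbolic matrix $M$. The next lemma is the only place where (H3) is used.

\begin{lemma}
\label{lemma:centralizer}
Let $U\subset\Ker(M)$ be a subspace. If some non-zero $a\in U$ satisfies $[a,b]=0$ for all $b\in U$, then $U$ is isotropic.
\end{lemma}

\begin{proof}
Apply \S~\ref{section:formulas} to $U$, with any $P$. The hypothesis says that $a_iv_j=a_jv_i$ for each edge. On a proper edge this forces $a_i=a_j=0$, so the function $a$ vanishes on all the arcs. Let $\Phi$ be the absolute value of this function. By Lemma~\ref{lemma:sphere}, $Q(\Phi)=Q(\Phi,\sqrt P)=0$. If $U$ were not isotropic we would have $Q(\sqrt P)>0$, and $\Phi$ would be in the radical. Then $(|a_i|)_{i\in I}$ would be in $\Ker(M)$, contrary to (H3).
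\end{proof}

\begin{lemma}
\label{lemma:position}
Under the hypotheses of Theorem~\ref{theorem:matrix} there is a positive definite form $P$ on $T^*$ such that
\begin{equation}
\label{equation:position}
\mu_P(1)=t,\qquad \int a^2\,d\mu_P=\int a'^2\,d\mu_P=|a|^2\quad\text{for all }a\in T.
\end{equation}
\end{lemma}

\begin{proof}
For a positive semi-definite quadratic form $P$ on $T^*$ put $L(P):=Q(\sqrt P)$. This is continuous in $P$. Indeed, if $P_n\rightarrow P$, the restrictions of the $\sqrt{P_n}$ to a segment are convex, uniformly Lipschitz and convergent, so their derivatives converge boundedly almost everywhere. If $P$ is definite and $P_1$ is any quadratic form, Lemma~\ref{lemma:sphere} on the unit sphere of $P$ gives
\begin{equation}
\label{equation:variation}
L(P)=\mu_P(1),\qquad \frac{d}{d\epsilon}\Big|_{\epsilon=0}L(P+\epsilon P_1)=\int P_1\,d\mu_P .
\end{equation}
So $L$ is non-negative and non-decreasing on definite forms, and by continuity on semi-definite ones.

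Next let $a,b\in T$ be independent. We claim that
\begin{equation}
\label{equation:rank-two}
L(pa^2+\tilde pb^2)=\sqrt{p\tilde p}\;L(a^2+b^2)\quad\text{for }p,\tilde p>0,
\end{equation}
and that this is positive exactly when $[a,b]\neq 0$. We can compute in the plane spanned by $a,b$, on whose dual $P=pa^2+\tilde pb^2$ is definite. If $[a,b]=0$ there is no proper edge and both sides vanish. Otherwise $L(P)=\mu_P(1)>0$. The unit sphere is a circle, so $pa'^2=\tilde pb^2$ on every arc. By \eqref{equation:eigenfunction} with $\Phi=a$, the integrals of $pa^2$ and $\tilde pb^2$ are therefore equal, and their sum is $L(P)$. Now \eqref{equation:variation} reads $p\,\partial L/\partial p=\tilde p\,\partial L/\partial\tilde p=L/2$, which proves the claim.

Fix an auxiliary Euclidean structure on $T$. Any definite $P$ can be written $\sum p_la_l^2$ with $(a_l)$ an orthonormal basis and $p_1\geq\dots\geq p_t>0$. Let $k$ be the largest dimension of an isotropic subspace of $T$, so that $1\leq k<t/2$. By Lemma~\ref{lemma:centralizer}, $[a_1,a_l]\neq 0$ for some $2\leq l\leq k+1$. Since orthonormal bases form a compact set, there is $c>0$ with $\max_{2\leq l\leq k+1}L(a_1^2+a_l^2)\geq c$ for all of them. Monotonicity and \eqref{equation:rank-two} give
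\begin{equation}
L(P)\geq c\,\sqrt{p_1p_{k+1}} .
\end{equation}
By Lemma~\ref{lemma:compact}, $L$ attains a positive minimum among the forms of determinant one.

At a minimum, \eqref{equation:variation} vanishes for all $P_1$ of trace zero with respect to $P$. This means that $\int a^2\,d\mu_P=\lambda|a|^2$ for the norm defined by $P$, with $\lambda=L(P)/t>0$. Multiplying $P$ by a constant multiplies $\lambda$ by the same constant, so we can arrange $\lambda=1$. The equality for $a'$ is \eqref{equation:eigenfunction}.
\end{proof}

\section{Mixed Hodge structures}
\label{section:MHS}
Let $Y$ be smooth, connected and quasi-projective, of dimension $n\geq 2$. Write $Y=\Ybar\setminus D$, with $\Ybar$ smooth projective and $D=\bigcup D_i$ a simple normal crossing divisor. Let $\kappa$ be a K\"ahler form representing an ample class. For real classes of type $(1,1)$ on $\Ybar$ put $\gamma\cdot\gamma':=\int\gamma\wedge\gamma'\wedge\kappa^{n-2}$. By the Hodge index theorem this form is non-degenerate and has exactly one positive eigenvalue.

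\subsection{Logarithmic forms}
We recall what we need from \cite[\S~3.2]{Del}. Global logarithmic $p$-forms are closed, and taking the class identifies them with $F^pH^p(Y,\CC)$. They pull back to logarithmic forms under morphisms of smooth varieties. The mixed Hodge structure on $H^1(Y)$ has types $(1,0)$, $(0,1)$ and $(1,1)$. In particular $F^1$ has at least half the dimension in any of its sub-quotients. Finally there is an exact sequence
\begin{equation}
\label{equation:residue}
0\longrightarrow H^1(\Ybar,\CC)=W_1H^1(Y,\CC)\longrightarrow H^1(Y,\CC)\xrightarrow{\ \mathrm{res}\ }\bigoplus_i\CC\,D_i\longrightarrow H^2(\Ybar,\CC).
\end{equation}

Fix a sub-mixed Hodge structure $H\subset H^1(Y,\QQ)$ of dimension $b=2q+t$, where $2q=\dim W_1H$. We attach to it two spaces of forms:
\begin{itemize}
\item the complex space $\Omega$ of holomorphic $1$-forms on $\Ybar$ with class in $H_\CC$, which has dimension $q$,
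\item the real space $T$ of logarithmic $1$-forms with class in $\sqrt{-1}\,H_\RR$.
\end{itemize}
The map $W_1H_\RR\rightarrow H_\CC/F^1H_\CC$ is an isomorphism of real vector spaces. Hence $H_\RR\cap F^1H_\CC$ is a complement of $W_1H_\RR$ in $H_\RR$. It follows that $T$ has dimension $t$, and that its elements are determined by their residues. These are real because the periods are purely imaginary.

For a pencil $g$ on $Y$ with general fiber $F$, put
\begin{equation}
K_g:=\Ker\big(H\longrightarrow H^1(F,\QQ)\big).
\end{equation}
This is a sub-mixed Hodge structure, independent of the general fiber. The elements of $F^1(K_g)_\CC$ are exactly the forms of $F^1H_\CC$ whose restriction to the general fiber is zero as a form.

\subsection{Pencils}
We use two known criteria for the existence of a pencil.

\begin{theorem}[{Castelnuovo--de Franchis, see \cite{Ara,Bau,Cat}}]
\label{theorem:CdF}
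Two linearly independent logarithmic $1$-forms on $Y$ whose wedge product is zero are pulled back from the base of a pencil.
\end{theorem}

\begin{theorem}[{Totaro \cite[Theorem~2.1]{Tot}}]
\label{theorem:Totaro}
Let $E_1,\dots,E_m$, with $m\geq 3$, be non-zero effective divisors on $\Ybar$ with connected and pairwise disjoint supports, whose classes lie on a line of $H^2(\Ybar,\QQ)$. Then there is a morphism with connected fibers from $\Ybar$ onto a smooth curve such that each $E_\nu$ is a positive rational multiple of a fiber.
\end{theorem}

\section{Geometry}
\label{section:geometry}
We keep the notation of \S~\ref{section:MHS} and deduce Theorem~\ref{theorem:cup} from Theorem~\ref{theorem:matrix}. Since logarithmic $2$-forms inject into cohomology, the wedge products of elements of $F^1H_\CC$ span a space of dimension at most $R$.

\subsection{Weight one}

\begin{lemma}
\label{lemma:weight-one}
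If $q\geq 3$ and $\dim K_g<q$ for every pencil $g$, then $R\geq q^2/4$.
\end{lemma}

\begin{proof}
Let $k$ be the largest dimension of a space $\{\beta\in\Omega\mid\alpha\wedge\beta=0\}$ with $0\neq\alpha\in\Omega$. The elements of such a space are multiples of $\alpha$ by rational functions. If $k\geq 2$, Theorem~\ref{theorem:CdF} shows that this space and its conjugate lie in some $(K_g)_\CC$. So in all cases $1\leq k<q/2$.

For $\alpha\in\Omega$ let $\theta_\alpha$ be the class of $\sqrt{-1}\,\alpha\wedge\bar\alpha$. Then $\theta_\alpha\cdot\theta_\beta=\|\alpha\wedge\beta\|^2$, where $\|\eta\|^2:=\int\eta\wedge\bar\eta\wedge\kappa^{n-2}$ is a positive multiple of the square of the $L^2$ norm on holomorphic $2$-forms. Fix an auxiliary Hermitian structure on $\Omega$. A positive definite element of $\Omega\otimes\overline\Omega$ is of the form $P=\sum p_l\,\alpha_l\otimes\bar\alpha_l$, with $(\alpha_l)$ a unitary basis and $p_1\geq\dots\geq p_q>0$. The class $\theta_P:=\sum p_l\theta_{\alpha_l}$ depends linearly on $P$, and by compactness of the unitary group
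\begin{equation}
\theta_P\cdot\theta_P\geq p_1p_{k+1}\sum_{l\leq k+1}\|\alpha_1\wedge\alpha_l\|^2\geq c\,p_1p_{k+1}
\end{equation}
with $c>0$ independent of $P$. By Lemma~\ref{lemma:compact}, $\theta_P\cdot\theta_P$ attains a positive minimum at determinant one. Write $\omega:=\theta_P$ for a minimizer, and give $\Omega$ the Hermitian structure defined by $P$. The first variation shows that $\theta_\alpha\cdot\omega$ is a constant multiple of $|\alpha|^2$. After rescaling $P$ we have
\begin{equation}
\theta_\alpha\cdot\omega=|\alpha|^2,\qquad\omega\cdot\omega=q.
\end{equation}
For a unit vector $\alpha$, the class $\theta_\alpha-\omega/q$ is orthogonal to $\omega$ and has square $-1/q$. The intersection form is negative definite on $\omega^\perp$, so
\begin{equation}
\label{equation:overlap-one}
\|\alpha\wedge\beta\|^2=\theta_\alpha\cdot\theta_\beta\leq 2/q\quad\text{for all unit vectors }\alpha,\beta .
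\end{equation}

Let $\rho$ be the Hermitian operator on $\Lambda^2\Omega$ such that $\langle\rho\xi,\xi\rangle=\|\xi\|^2$, where on the right $\xi$ is viewed as a $2$-form. Its rank is at most $R$, and its trace is $\frac12\,\omega\cdot\omega=q/2$. Now $\|\xi\|^2$ is the integral over $\Ybar$ of a sum of terms $|\xi(e,e')|^2$ with $e,e'$ tangent vectors. Each functional $\xi\mapsto\xi(e,e')$ is the scalar product with a decomposable element of $\Lambda^2\Omega$. So $\rho$ is as in Lemma~\ref{lemma:rank}, for a measure carried by decomposable unit vectors. By \eqref{equation:overlap-one} we can take $\eta=2/q$ there, and $\rank(\rho)\geq q^2/4$.
\end{proof}

\subsection{Weight two}

\begin{lemma}
\label{lemma:weight-two}
If $t\geq 3$ and $\dim K_g<t/2$ for every pencil $g$, then $R\geq\frac{1}{16}\,t\log t$.
\end{lemma}

\begin{proof}
Let $I$ index the components of $D$ and one more class $D_0:=[\kappa]$, and put $m_{ij}:=D_i\cdot D_j$. Then (H1) is clear, (H2) is the Hodge index theorem, and (H3) holds because the row of index $0$ has positive entries. We embed $T$ in $\RR^I$ by taking residues, with entry zero at the index $0$. By \eqref{equation:residue}, $T\subset\Ker(M)$.

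Let $\alpha,\beta\in T$ have residue vectors $a,\tilde a$. Two components $D_i,D_j$ form an edge exactly when they meet, and then the double residue of $\alpha\wedge\beta$ along $D_i\cap D_j$ is $\pm(a_i\tilde a_j-a_j\tilde a_i)$. On the edges containing $0$ the Wronskian vanishes. So the Wronskians span a space of dimension at most $R$. By Theorem~\ref{theorem:matrix} it remains to show that an isotropic subspace $U\subset T$ of dimension at least two lies in some $(K_g)_\CC$.

Consider the vectors $v_i\in U^*$ as in \S~\ref{section:formulas}. Let $S_1,\dots,S_m$ be the connected components of the graph induced on $\{i\mid v_i\neq 0\}$. Adjacent vectors are proportional, so for $i\in S_\nu$ we can write $v_i=c_ie_\nu$ with $c_i\in\RR^*$ and $e_\nu\in U^*$. The $v_i$ span $U^*$, hence $m\geq 2$. Put
\begin{equation}
E_\nu:=\sum_{i\in S_\nu}c_iD_i,\qquad E_\nu^+:=\sum_{i\in S_\nu}|c_i|\,D_i .
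\end{equation}
By \eqref{equation:balancing}, $E_\nu\cdot D_i=0$ for $i\in S_\nu$. Hence $E_\nu^+\cdot E_\nu^+\geq E_\nu\cdot E_\nu=0$, with equality only if the $c_i$ have the same sign on the connected set $S_\nu$. The classes of the $E_\nu^+$ are non-zero and mutually orthogonal. By the Hodge index theorem they are proportional and have square zero. So we may assume that all $c_i$ are positive. By the Perron--Frobenius theorem they span the kernel of the integer matrix $(m_{ij})_{i,j\in S_\nu}$, so we may also assume that they are integers.

The residue divisor of $\alpha\in U$ is $\sum e_\nu(\alpha)E_\nu$, and its class is zero. This is a non-trivial linear relation among the $e_\nu$, so $m\geq\dim U+1\geq 3$. Theorem~\ref{theorem:Totaro} provides a morphism $\Ybar\rightarrow B$, which restricts to a pencil $g$ on $Y$. The residue divisor of $\alpha$ is the pull-back of a real divisor of degree zero on $B$. This divisor is the residue of a logarithmic form $\alpha_B$ on $B$ with purely imaginary periods. Then $\alpha-g^*\alpha_B$ is holomorphic on $\Ybar$ with purely imaginary periods, so it is zero. Hence $U\subset\sqrt{-1}\,(K_g)_\RR$.
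\end{proof}

\subsection{With a large pencil}

\begin{lemma}
\label{lemma:large-pencil}
For every pencil $g$ we have $4R\geq\dim(K_g)\cdot\dim(H/K_g)$.
\end{lemma}

\begin{proof}
Assume $K_g\neq 0$. Let $(\alpha_l)$ be a basis of $F^1(K_g)_\CC$, and complete it by forms $(\beta_j)$ to a basis of $F^1H_\CC$. There are at least $\frac12\dim K_g$ forms $\alpha_l$ and at least $\frac12\dim(H/K_g)$ forms $\beta_j$. We show that the $\alpha_l\wedge\beta_j$ are linearly independent.

The $\alpha_l$ vanish on the general fiber $F$, so $\alpha_l=h_l\alpha_1$ for linearly independent rational functions $h_l$. These are constant on $F$, because $dh_l\wedge\alpha_1=d\alpha_l=0$. Suppose that $\sum\lambda_{lj}\,\alpha_l\wedge\beta_j=0$. Then $\sum_j(\sum_l\lambda_{lj}h_l)\beta_j$ is a multiple of $\alpha_1$, so it vanishes on $F$. The restrictions of the $\beta_j$ to $F$ are independent over $\CC$. So $\sum_l\lambda_{lj}h_l$ vanishes on the general fiber, hence identically, and all $\lambda_{lj}$ are zero.
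\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cup}]
If $Y$ is a curve, its inclusion into its compactification is the required pencil. So let $n\geq 2$. The hypothesis implies $b>20$.

Suppose that $\dim K_g<b/4$ for every pencil $g$. If $t\geq b/2$, Lemma~\ref{lemma:weight-two} gives
\begin{equation}
R\geq\frac{b}{32}\log\frac b2\geq\frac{b\log b}{64}.
\end{equation}
If $t<b/2$, then $q>b/4$ and Lemma~\ref{lemma:weight-one} gives $R\geq b^2/64\geq(b\log b)/64$. Both contradict the hypothesis. So some pencil has $\dim K_g\geq b/4$, and then $\dim(H/K_g)\leq 16R/b$ by Lemma~\ref{lemma:large-pencil}.
\end{proof}

\section{Proof of the main inequality}
\label{section:proof-main}
We now prove Theorem~\ref{theorem:matrix}. Fix $P$ as in Lemma~\ref{lemma:position}. All integrals without an explicit measure are taken against $\mu_P$. Note that $t\geq 3$, since lines are isotropic.

Let $a,b\in T$ be orthonormal. On the arcs consider
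\begin{equation}
u:=(a,b)\in\RR^2,\qquad s:=\sqrt{a^2+b^2},\qquad J:=ab'-ba' .
\end{equation}
We have $0\leq s\leq 1$ and $|J|\leq s\,|u'|$. By \eqref{equation:position},
\begin{equation}
\label{equation:mass}
\int s^2=\int|u'|^2=2 .
\end{equation}
We write $y_+:=\max(y,0)$. The first lemma applies the Poincar\'e inequality to a truncation of $s$.

\begin{lemma}
\label{lemma:truncation}
For every $\epsilon>0$,
\begin{equation}
\label{equation:truncation}
\int_{\{s>\epsilon\}}\frac{s-\epsilon}{s^3}\,J^2\ \leq\ \frac{1}{4t\epsilon^2}+\epsilon\int(s-\epsilon)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Put $h:=(s-\epsilon)_+$. The functions $h$, $ah/s$ and $bh/s$, extended by zero where $s=0$, are Lipschitz on the sphere. Apply \eqref{equation:eigenfunction} to the pairs $(a,ah/s)$ and $(b,bh/s)$ and add the results:
\begin{equation}
\int\big\langle u',(hu/s)'\big\rangle=\int sh=\int h^2+\epsilon\int h .
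\end{equation}
Where $s>\epsilon$ we have $hu/s=u-\epsilon u/s$, and
\begin{equation}
|u'|^2=s'^2+\frac{J^2}{s^2},\qquad\big\langle u',(u/s)'\big\rangle=\frac{|u'|^2-s'^2}{s}=\frac{J^2}{s^3}.
\end{equation}
So the integrand on the left is $h'^2+hJ^2/s^3$ there. On $\{s\leq\epsilon\}$ both it and $h'$ vanish almost everywhere. Therefore, by \eqref{equation:poincare},
\begin{equation}
\int_{\{s>\epsilon\}}\frac{hJ^2}{s^3}=\int(h^2-h'^2)+\epsilon\int h\leq\frac1t\Big(\int h\Big)^2+\epsilon\int h .
\end{equation}
Finally $h\leq s^2/(4\epsilon)$, so $\int h\leq 1/(2\epsilon)$ by \eqref{equation:mass}.
\end{proof}

Then we average over the level of truncation.

\begin{lemma}
\label{lemma:overlap-two}
We have $\int J^2\leq 16/\log t$.
\end{lemma}

\begin{proof}
Since $\int J^2\leq\int|u'|^2=2$, we may assume $\log t\geq 8$. Integrate \eqref{equation:truncation} against $d\epsilon/\epsilon$ over the interval $[t^{-1/2},1]$. The right-hand side gives at most
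\begin{equation}
\int_{t^{-1/2}}^\infty\frac{d\epsilon}{4t\epsilon^3}+\int\frac{s^2}{2}=\frac18+1 .
\end{equation}
On the left-hand side the integrand is non-negative. At a point where $s\geq t^{-1/4}$, the coefficient of $J^2$ becomes
\begin{equation}
\frac{1}{s^3}\int_{t^{-1/2}}^s(s-\epsilon)\,\frac{d\epsilon}{\epsilon}\ \geq\ \frac{\log(s\sqrt t)-1}{s^2}\ \geq\ \frac{\log t}{4}-1\ \geq\ \frac{\log t}{8}.
\end{equation}
So the integral of $J^2$ over $\{s\geq t^{-1/4}\}$ is at most $9/\log t$. On the complement $J^2\leq t^{-1/2}|u'|^2$, whose integral is at most $2t^{-1/2}\leq 2/\log t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:matrix}]
Identify $T$ with $T^*$ by means of $P$. Along the arc of a proper edge, $\xi:=x\wedge x'$ is the constant unit vector $(v_i\wedge v_j)/|v_i\wedge v_j|$. Consider the operator
\begin{equation}
\rho:=\int\xi\otimes\xi^*\,d\mu_P
\end{equation}
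on $\Lambda^2T$. Its trace is $\mu_P(1)=t$. Its image is the span of the $v_i\wedge v_j$ over all edges, so its rank is that of the linear map $a\wedge b\mapsto[a,b]$. Each value of $\xi$ is of the form $a\wedge b$ with $a,b$ orthonormal, and for such a pair
\begin{equation}
\langle\rho(a\wedge b),a\wedge b\rangle=\int\langle a\wedge b,x\wedge x'\rangle^2=\int J^2\leq\frac{16}{\log t}
\end{equation}
by Lemma~\ref{lemma:overlap-two}. Lemma~\ref{lemma:rank} gives $\rank(\rho)\geq\frac1{16}\,t\log t$.
\end{proof}

\section{Application to the jump loci}
\label{section:application}
Let $\Gamma=\pi_1(X)$ have a finite presentation with $r\geq 1$ relations. If $Y\rightarrow X$ is a connected \'etale cover of degree $d$, then $Y$ is quasi-projective and $\pi_1(Y)$ has a presentation with $rd$ relations. The cup product on $H^1(Y,\QQ)$ factors through $H^2(\pi_1(Y),\QQ)$. So Theorem~\ref{theorem:cup} applies to $Y$ with $R=rd$.

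\begin{proof}[Proof of Theorem~\ref{theorem:torsion}]
Let $\chi$ be a character of order $N$ with $H^1(X,\CC_\chi)\neq 0$, and assume that \eqref{equation:main-bound} fails. We show that $\chi$ is not exceptional.

Let $Y\rightarrow X$ be the cover defined by $\Ker(\chi)$, with group $G\simeq\ZZ/N\ZZ$. Let $H\subset H^1(Y,\QQ)$ be the kernel of the $N$-th cyclotomic polynomial evaluated at a generator of $G$. It is a sub-mixed Hodge structure and a vector space over the cyclotomic field $\QQ(\zeta_N)$, and $H_\CC$ contains $H^1(X,\CC_\chi)$. So $b:=\dim_\QQ H\geq\phi(N)$ and $b\log b>64rN$. Theorem~\ref{theorem:cup} gives a pencil $g:Y\rightarrow B$ with
\begin{equation}
\label{equation:codimension}
\dim(H/K_g)\leq\frac{16\,rN}{\phi(N)}<\frac{\log\phi(N)}{4}<\frac{\phi(N)}{2}\leq\frac b2 .
\end{equation}

Let $\sigma\in G$. By \eqref{equation:codimension}, $K_g$ and $K_{g\circ\sigma}=\sigma^*K_g$ meet in a non-zero sub-mixed Hodge structure. So there is a non-zero logarithmic $1$-form that vanishes on the general fibers of both $g$ and $g\circ\sigma$. These two pencils then have the same fiber through a general point, so they differ by an automorphism of $B$. Thus $G$ acts on $B$, the map $g$ is equivariant, and $K_g$ is stable under $G$. Now $H/K_g$ is a vector space over $\QQ(\zeta_N)$ whose dimension over $\QQ$ is less than $\phi(N)$. Hence $K_g=H$.

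The pencil $g$ descends to a morphism $f:X\rightarrow B/G$. A general fiber $F'$ of $g$ is a finite \'etale cover of a general fiber $F$ of $f$. So $F$ is connected and $f$ is a pencil. The pull-back $H^1(F,\CC_\chi)\rightarrow H^1(F',\CC)$ is injective, and therefore $H^1(X,\CC_\chi)$ restricts to zero on $F$. Let $\Lambda\subset\Gamma$ be the image of $\pi_1(F)$. The inflation--restriction sequence gives an exact sequence
\begin{equation}
0\longrightarrow H^1\big(\Gamma_f,(\CC_\chi)^\Lambda\big)\longrightarrow H^1(X,\CC_\chi)\longrightarrow H^1(F,\CC_\chi).
\end{equation}
The middle term is non-zero and the last map vanishes. So $\chi$ is trivial on $\Lambda$ and $H^1(\Gamma_f,\CC_\chi)=H^1(X,\CC_\chi)$. This says that $\chi$ is not exceptional.

For the last assertion we use the classical estimate $N/\phi(N)=O(\log\log N)$. For large $N$ it turns \eqref{equation:main-bound} into $\log N=O(r\log\log N)$, whence $\log N=O(r\log 2r)$.
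\end{proof}

A group with $e$ generators has at most $N^e$ characters of order $N$. So the finiteness theorem of \cite{ACM} becomes uniform:

\begin{corollary}
There is an absolute constant $C$ with the following property. If $\pi_1(X)$ has a presentation with $e$ generators and $r\geq 1$ relations, then $X$ has at most $(2r)^{Cr(e+1)}$ exceptional characters.
\end{corollary}

We can also apply Theorem~\ref{theorem:cup} to the whole of $H^1$ of an arbitrary cover. Gromov \cite{Gro} showed that compact K\"ahler manifolds with positive first $\ell^2$-Betti number fiber over curves. Here is a statement in the same direction for open varieties and for a single finite cover, which need not be Galois.

\begin{corollary}
Let $Y\rightarrow X$ be a connected \'etale cover of degree $d$ and let $b:=b_1(Y)\geq 1$. If $b\log b>64\,rd$, then $Y$ has a pencil whose base accounts for all but fewer than $\frac14\log b$ dimensions of $H^1(Y,\QQ)$. In particular, the covers that have no such pencil satisfy $b_1(Y)=O(d/\log d)$, with a constant depending only on $r$.
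\end{corollary}

\begin{remark}
Here are the examples announced in the introduction. Let $N\geq 5$ be prime. The group $\ZZ/N\ZZ$ permutes the coordinates of the torus $(\CC^*)^N/\CC^*$ cyclically, with finitely many fixed points. Let $X$ be the quotient of the complement of these points. Then $\Gamma=\ZZ[\zeta_N]\rtimes\ZZ/N\ZZ$ has generators $x,y$ and the $r=(N+3)/2$ relations
\begin{equation}
y^N,\qquad\prod_{j=0}^{N-1}y^jxy^{-j},\qquad x\,(y^jxy^{-j})\,x^{-1}(y^jxy^{-j})^{-1}\quad\Big(1\leq j\leq\frac{N-1}{2}\Big).
\end{equation}
It acts faithfully on $\CC$ by affine maps, without a fixed point. The linear part of this action is a character $\chi$ of order $N$, and the translation part is a non-zero class in $H^1(X,\CC_\chi)$. If $\chi$ and this class came from some $\Gamma_f$, the action would factor through $\Gamma_f$, and so $\Gamma=\Gamma_f$. But the fundamental group of an orbifold curve does not contain $\ZZ^4$. Hence $\chi$ is exceptional, of order $N=2r-3$.
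\end{remark}

\begin{remark}
The gap between these examples and Theorem~\ref{theorem:torsion} comes from weight two. When $X$ is projective, Lemma~\ref{lemma:weight-two} is not needed, and the same argument gives $\phi(N)^2\leq 64\,rN$. A lower bound $c\,t^{1+\delta}$ in that lemma, with $c,\delta>0$, would make $N$ polynomial in $r$ for all $X$. We have not been able to prove one.
\end{remark}

\end{document}
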